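\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\as}{\alpha_s}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CP}{{\cal P}}
\allowdisplaybreaks

\begin{document}

\title{Two-Loop Renormalization of NRQCD Currents\\ to All Orders in the Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the two-loop anomalous dimension of the NRQCD matching
coefficients of the heavy quark vector current, for every colour structure and
to all orders in the velocity $v$. It is the sum of the even part of the
timelike cusp anomalous dimension and a matrix which unitarity relates to the
one-loop quark-antiquark phase shift. This matrix, which includes $S$-$D$
mixing, is found in closed form, as are its analogues for the other Dirac
currents. The two-loop terms containing a light or heavy quark loop are
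obtained completely. Together these results give every logarithm and every
quark-loop term of the matching conditions at $O(\as^2v^{2n})$. The $O(\as^2v^2)$
terms, which enter threshold production at fourth order, are written out.
\end{abstract}

\maketitle

\section{Introduction}

Near threshold, the production of a heavy quark and antiquark is described by
non-relativistic QCD (NRQCD) \cite{nrqcd}. A QCD current is replaced by a tower
of local operators of increasing order in the velocity, whose coefficients
contain the physics at the scale of the quark mass $m$. Since $v\sim\as$ in a
Coulombic system, the expansions of these coefficients in $\as$ and in $v$ must
be advanced together.

The most important example is the vector current. Let the quarks have energy
$E$ and momenta $\pm p\,{\bf n}$, and put $v=p/m$ and $\beta=p/E$. The
two-quark operators are collected in
\begin{equation}\label{match}
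\bar\psi\gamma^i\psi\ \to\ \psi_h^\dagger\left[C_T\,(\sigma^i-n^i\,{\bf n}\cdot\bm\sigma)
+C_L\,n^i\,{\bf n}\cdot\bm\sigma\right]\chi_h ,
\end{equation}
where $C_T$ and $C_L$ are power series in $v^2$,
\begin{equation}\label{cdef}
C_T=c_1-c_3v^2+\dots,\qquad C_L-C_T=-\tfrac12c_2v^2+\dots\ .
\end{equation}
Luke and Savage \cite{ls} calculated $c_1$, $c_2$ and $c_3$ at one loop. The
$S$-wave combination $d_v=c_2+6c_3$ is an ingredient of the third-order
threshold cross section \cite{bks}.

Their result has been extended in two separate directions. At leading order in
$v$, the coefficient $c_1$ is known at two \cite{twoloop} and three
\cite{threeloop} loops, and the two-loop anomalous dimension is known for the
lowest operator in each partial wave \cite{lmr,hr,kops} and for unequal masses
\cite{pan}. At one loop, Bodwin, Chung, Lee and Yu \cite{bcly} found $C_T$ and
$C_L$ to all orders in $v$. We know of no two-loop result for $d_v$ or for the
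higher relativistic corrections, although $d_v$ is needed at this accuracy for
the fourth-order calculations now under way \cite{mst,empp}. The two-loop QCD
form factors are known \cite{bern,abl}, but to extract matching coefficients
from them one must remove two-loop NRQCD graphs with relativistic insertions,
and these grow in number with each order in $v$.

Here we obtain the divergent part of all these graphs at once, from a one-loop
scattering amplitude. The outcome is the two-loop renormalization group
equation for $C_T$ and $C_L$, exact in $v$. It is given by
Eqs.~(\ref{rge}), (\ref{cuspeven}), (\ref{AB}), (\ref{Ares}) and (\ref{Bres}).
We also find the finite two-loop terms which contain a quark loop. The
$\mu$-independent terms proportional to $C_F^2$ and $C_FC_A$ are not
calculated.

Section \ref{parity} relates the anomalous dimension to the phase shift. In
Section \ref{abelian} we evaluate it in an abelian theory, where it can be
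compared with the positronium spectrum. Section \ref{qcd} adds the nonabelian
terms and the quark loops, and gives the matching conditions at $O(\as^2v^2)$.
Section \ref{conc} contains our conclusions.

\section{Velocity Parity and the Phase Shift}\label{parity}

It was observed in Ref.~\cite{ls} that at one loop the infrared divergences odd
in $v$ come from potential gluons, and those even in $v$ from radiation gluons.
At two loops the potential region also produces even terms, and our task is to
isolate them.

We work in $d=4-2\ep$ dimensions, with the pole mass and the
$\overline{\rm MS}$ coupling for $n_l$ light flavours. The matrix element of
the current between nonrelativistically normalized states has the form
(\ref{match}), with coefficients
\begin{equation}\label{FLT}
F_T=F_1+F_2,\qquad F_L=\frac mE\left[F_1+(1+v^2)F_2\right],
\end{equation}
where $F_{1,2}$ are the Dirac and Pauli form factors. We write
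$F=(F_L,\sqrt2F_T)$ and $C=(C_L,\sqrt2C_T)$. The natural variable at threshold
is $k=\sqrt{-p^2-i0}=-ip$. A term $k^{n-2j\ep}$ or $k^n\ln^jk$ will be called
even or odd according to the parity of $n$, and the even part of a quantity is
denoted by the label $e$. We use three standard results.

The first is the threshold expansion \cite{bs}. Through two loops, the regions
which are not scaleless are as follows:
\begin{center}
\begin{tabular}{lcc}\hline
region&\quad scaling\quad{}&parity\\\hline
hard, hard-hard&$k^{n}$&even\\
potential, hard-potential&$k^{n-2\ep}$&odd\\
potential-potential&$k^{n-4\ep}$&even\\
soft-potential&$k^{n-4\ep}$&both\\
ultrasoft-potential&$k^{n-6\ep}$&odd\\\hline
\end{tabular}
\end{center}
The parities follow from power counting. The potential and ultrasoft
(radiation) measures scale as $k^5$ and $k^8$. Energies and ultrasoft momenta
scale as $k^2$, and after the angular integrations momenta of order $k$ occur
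in pairs. Only a soft loop, whose energy is of order $k$, escapes this rule.
The purely hard contribution $H=H_0+H_1+H_2$ is the bare matching coefficient.
We write the one-loop potential term as $\Lambda_1H_0$ and the \emph{even}
two-loop terms which scale as $k^{-4\ep}$ as $\Lambda_2H_0$, where
$\Lambda_{1,2}$ are $2\times2$ matrices. Then $F_e=H+\Lambda_2H_0$.

The second is the infrared structure of massive form factors \cite{cusp,bn}.
The product $Z^{-1}F$ is finite, where $Z$ is a minimal subtraction factor with
$d\ln Z/d\ln\mu=-\Gamma(\chi-i\pi)$ and $\chi=\ln[(1+\beta)/(1-\beta)]$. With
$a=\as/\pi$, the cusp anomalous dimension is
\begin{align}
\Gamma(\phi)={}&aC_F(1+aK)(\phi\coth\phi-1)\nonumber\\
&+\frac{a^2}2C_FC_A\left[1+\phi^2+\frac{\pi^2}6
-\left(2J_1+\frac{\pi^2\phi}6+\frac{\phi^3}3\right)\coth\phi+2J_2\coth^2\phi\right],
\end{align}
where $K=(\frac{67}{36}-\frac{\pi^2}{12})C_A-\frac59T_Fn_l$,
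$J_1=\int_0^\phi\psi\coth\psi\,d\psi$ and $J_2=\int_0^\phi J_1\,d\psi$. Under
the continuation,
\begin{align}
J_1(\chi-i\pi)&=J_1(\chi)-i\pi\ln(-2i\sinh\chi),\nonumber\\
J_2(\chi-i\pi)&=J_2(\chi)-i\pi\int_0^\chi\ln(-2i\sinh\psi)\,d\psi .
\end{align}
Both extra terms make odd contributions to $\Gamma$. The only new even terms
come from $\phi^2$ and $\phi^3$, so
\begin{equation}\label{cuspeven}
\Gamma_e=\Gamma(\chi)+\tfrac12\as^2C_FC_A(\chi\coth\chi-1).
\end{equation}
Since $\ln Z$ is linear in $\Gamma$, we may write $Z=Z_e\,e^{\xi}$, where $Z_e$
is generated by $\Gamma_e$ and $\xi=\xi_1+\xi_2$ is odd. The one-loop term
$\xi_1$ is the Coulomb phase divergence, and $\Lambda_1-\xi_1$ is finite.
Through two loops the even part of $Z^{-1}F$ is
\begin{equation}\label{finite}
Z_e^{-1}H+\tfrac12(\Lambda_1-\xi_1)^2H_0+WH_0,\qquad
W\equiv\Lambda_2-\tfrac12\Lambda_1^2 .
\end{equation}
This must be finite, so the poles of $Z_e^{-1}H$ are those of $-WH_0$.

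The third is unitarity. Let $\pm$ denote the values at $k=\mp ip$, above and
below the cut. Then
\begin{equation}
F^+=e^{2i\delta}F^-+(\text{cuts through }Q\bar Qg),
\end{equation}
where $\delta=\delta_1+\delta_2$ is the real $2\times2$ phase shift matrix for
colour-singlet $J^{PC}=1^{--}$ scattering in $d$ dimensions. At this order the
three-particle cuts contain only tree amplitudes. They scale as $p^{-6\ep}$,
like their phase space, and so do not affect $\Lambda_1$ or $\Lambda_2$.

At first order $\Lambda_1^+-\Lambda_1^-=2i\delta_1$. At second order the even
terms proportional to $p^{-4\ep}$ give
\begin{equation}
\Lambda_2^+-\Lambda_2^-=2i\delta_2^e-2\delta_1^2+2i\delta_1\Lambda_1^- .
\end{equation}
Now $\Lambda_1^\pm$ equal $\pm e^{\pm i\pi\ep}$ times a common matrix, so
$\Lambda_1^\pm=(\pm i-\tan\pi\ep)\,\delta_1$, and all three matrices commute.
Hence $\frac12[(\Lambda_1^+)^2-(\Lambda_1^-)^2]=2i\delta_1\Lambda_1^--2\delta_1^2$,
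which leaves $W^+-W^-=2i\delta_2^e$. Similarly, $W^\pm$ equal
$e^{\pm2\pi i\ep}$ times a common matrix, and therefore
\begin{equation}\label{W}
W^\pm=\frac{e^{\pm2\pi i\ep}}{\sin2\pi\ep}\,\delta_2^e .
\end{equation}

We show in the next section that $\delta_2^e$ is finite at $\ep=0$. By
Eq.~(\ref{finite}), the $\overline{\rm MS}$ coefficient is then
$C=(1+\delta_2^e/2\pi\ep)Z_e^{-1}H$, with $\delta_2^e$ taken in four
dimensions. Using $d\as^2/d\ln\mu=-4\ep\as^2+\dots$, we obtain\footnote{That
an anomalous dimension can be read from the phase of the $S$ matrix was shown
for massless theories by Caron-Huot and Wilhelm \cite{chw}. The argument above
adapts their idea to a massive threshold, where the contributions must first be
sorted by parity and scaling.}
\begin{equation}\label{rge}
\mu\frac{dC}{d\mu}=\left[\Gamma_e+\as^2\,\gamma(\beta)+O(\as^3)\right]C,\qquad
\as^2\,\gamma=-\frac2\pi\,\delta_2^e .
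\end{equation}
No property of $H_0$ was used, so $\gamma$ depends only on the quantum numbers
of the pair. The same equation holds for the flavour non-singlet part of any
other Dirac current, once its QCD anomalous dimension is added.

\section{Abelian Theory}\label{abelian}

The phase shift $\delta_2$ is the partial wave projection of
$(\beta/16\pi)\,{\rm Re}\,{\cal M}$, where ${\cal M}$ is the one-loop
scattering amplitude. We therefore need only the real terms of ${\cal M}$ which
are odd in $p$ at fixed angle. Apart from the three-gluon vertex, they come
from the box and crossed box, which are already present in QED. We treat these
first.

From now on $E=1$, so that $p=\beta$. For scattering angle $\theta$ define
\begin{gather}
y=\beta^2=1-m^2,\qquad x=\sin\tfrac\theta2,\qquad c=\cos\tfrac\theta2,\qquad
z=\cos\theta,\qquad Q=2px,\nonumber\\
M^2=m^2+yx^2,\qquad \lambda=m^2/M^2,\qquad \kappa=1-\lambda .
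\end{gather}

Consider the scalar integrals, with measure $d^d\ell/i\pi^{d/2}$. The triangle
with two gluons and one quark has the Mellin-Barnes representation
\begin{equation}
-\frac1{m^2}\int\frac{du}{2\pi i}\,\Gamma(-u)\Gamma^3(1+u)\Gamma(-1-2u)
\left(\frac{Q^2}{m^2}\right)^u,\qquad -1<{\rm Re}\,u<-\tfrac12 .
\end{equation}
Its odd part $T$ comes from the poles at $u=j-\frac12$, which sum to
$-(\pi^2/2mQ)(1+Q^2/4m^2)^{-1/2}$. The real odd part $T_s$ of the $s$-channel
triangle is the familiar Coulomb term \cite{ls,bcly}. Thus
\begin{equation}
T=-\frac{\pi^2}{4p\,xM},\qquad T_s=-\frac{\pi^2}{4p},\qquad
\omega\equiv\frac{T_s-T}{2c^2},
\end{equation}
and $\omega$ is regular at $c=0$.

No other scalar integral contributes. The odd part of the $s$-channel bubble is
$i\pi\beta+O(\ep)$. The box is a real multiple of
$(\chi-i\pi)(1/\ep-\ln Q^2)/(m^2Q^2\sinh\chi)$, up to $O(\ep)$ \cite{ez}, so
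its odd part is also imaginary. In the crossed box $\chi$ is replaced by the
$u$-channel angle and the $i\pi$ is absent, which makes it even. The remaining
integrals are analytic at threshold or proportional to $Q^{-2\ep}$.

The neglected $O(\ep)$ terms could matter only if the angular integral produced
a pole, which requires a forward singularity as strong as $Q^{-2}$. Such terms
come from the one-gluon pole, where they are even, and from the eikonal limit
of the boxes, whose odd part $\propto i\pi/\sinh\chi$ is imaginary for every
$d$. The real odd terms grow only as $Q^{-1}$ and are integrable. It follows
that $\delta_2^e$ is finite and may be calculated in four dimensions.

Let $e_0=\gamma^0$, and let $e_1,e_2,e_3$ be the slashed unit vectors along
${\bf p}'+{\bf p}$, along ${\bf p}'-{\bf p}$, and normal to the scattering
plane. We write $e_{01}=e_0e_1$, and so on. The incoming direction is
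$n=ce_1-xe_2$, and the transverse directions are $t_\parallel=xe_1+ce_2$ and
$t_\perp=e_3$. The spin states $u\bar v=X/\sqrt2$ are obtained by normalizing
$(\slashed p_1+m)\{n,t,\gamma_5\}(m-\slashed p_2)$:
\begin{equation}
X_L=mn+e_0n-p,\quad X_t=(1+me_0-p\,e_0n)\,t,\quad X_0=(1+me_0-p\,e_0n)\gamma_5 .
\end{equation}
The outgoing states $X'$ have $x\to-x$. Products of the $e_\alpha$ are
orthogonal under $(U,V)=\frac14{\rm Tr}\,\gamma^0U^\dagger\gamma^0V$, and the
norm of a product with $j$ spatial factors is $(-1)^j$.

The tree amplitude is $8\pi\as C_F(X',\gamma^\mu X\gamma_\mu)/Q^2$. The real
odd part of the one-loop amplitude is
\begin{equation}\label{amp}
{\cal M}=-8\as^2\left[C_F^2\,b+C_F(C_F-\tfrac12C_A)\,r+\tfrac12C_FC_A\,g\right],
\end{equation}
where $g$ comes from the three-gluon vertex, and the box and crossed box are
\begin{align}
b&=\tfrac14\av{(X',\gamma^\nu(\slashed q_1+m)\gamma^\mu X\gamma_\mu(m-\slashed q_2)\gamma_\nu)},\nonumber\\
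r&=\tfrac14\av{(X',\gamma^\nu(\slashed q_1+m)\gamma^\mu X\gamma_\nu(m-\slashed q_2)\gamma_\mu)} .
\end{align}
Here $q_{1,2}$ are the internal quark and antiquark momenta, and $\av f$ is the
real odd part of the integral of $f$ over the four denominators.

In the box, put $\slashed q_{1,2}=e_0\pm\slashed\ell$ with
$\slashed\ell=\sum_\alpha\ell_\alpha e_\alpha$. The quark and gluon
denominators are
\begin{equation}
D_{1,2}=\ell^2\pm2\ell_0+y,\qquad G_{1,2}=\ell^2+2p(c\ell_1\mp x\ell_2)-y,
\end{equation}
and $\av1=0$, $\av{D_i}=T$, $\av{G_i}=T_s$. These four denominators determine
$\ell_0$, $\ell_1$, $\ell_2$ and $\ell^2$ linearly. Up to bubbles, a triangle
with a linear numerator is the scalar triangle times the value of the numerator
at the point, in the span of its external momenta, where its three denominators
are equal. This point is $(\ell_0,\ell_1,\ell_2)=(\mp\kappa,\lambda pc,0)$ when
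$D_{1,2}$ and both gluons remain, and $(0,pc,\mp px)$ when $G_{1,2}$ and both
quarks remain. Therefore
\begin{gather}
\av{\ell_1}=c\,\omega/p,\qquad \av{\ell_0^2}=\tfrac12\kappa T,\qquad
\av{\ell_1^2}=\tfrac12\kappa T+(1+c^2)\omega,\nonumber\\
\av{\ell_2^2}=-\tfrac12T-c^2\omega,\qquad \av{\ell_3^2}=-\tfrac12T-\omega .
\end{gather}
The last of these follows from $\av{\ell^2}=T$, and all other first and second
moments vanish by reflection symmetry.

Let $Y=-\frac12\gamma^\mu X\gamma_\mu$, so that $Y_L=mn+2p$,
$Y_t=(1+p\,e_0n)t$ and $Y_0=(2-me_0)\gamma_5$. Then
\begin{equation}
b=(Y',\av{\slashed\ell\,Y\slashed\ell})+\frac{c\,\omega}p\,(Y',{\cal L}Y),\qquad
{\cal L}Y=m\{e_1,Y\}+e_0Ye_1-e_1Ye_0 .
\end{equation}
Put $\Omega=(1+\kappa)T+2(1+c^2)\omega$. Dropping products of two $e_\alpha$,
which are orthogonal to $Y'$, the two operations are
\begin{equation}
\begin{array}{c|ccccccccc}
U&1&e_1&e_2&e_3&e_{012}&e_{013}&e_{023}&\gamma_5&e_0\gamma_5\\\hline
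\av{\slashed\ell U\slashed\ell}\,U^{-1}&T&-\Omega&2c^2\omega&2\omega&-2\omega&-2c^2\omega&\Omega&-T&\lambda T\\
{\cal L}U&2me_1&-2m&-2e_{012}&-2e_{013}&2e_2&2e_3&0&0&0
\end{array}
\end{equation}
For example, the two terms of $b_{LL}$ are $4yT+m^2c^2(\Omega+2x^2\omega)$ and
$-8m^2c^2\omega$. With the outgoing state written first, we find
\begin{align}\label{box}
b_{LL}&=4yT+m^2c^2[(1+\kappa)T-4\omega],\nonumber\\
b_{\parallel L}&=-mxc\,[(1+\kappa)T-4\omega],\nonumber\\
b_{\parallel\parallel}&=-x^2(1+\kappa)T-2(1+y+2c^2)\omega,\nonumber\\
b_{\perp\perp}&=-yx^2(1+\kappa)T-2(1+y+2c^2)\omega,\nonumber\\
b_{00}&=(4-m^2\lambda)T .
\end{align}

In the crossed box, put $\slashed q_{1,2}=e_0\pm pc\,e_1+\slashed h$. The
denominators are
\begin{equation}
D_{1,2}=h^2+2h_0\mp2pc\,h_1+yx^2,\qquad G_{1,2}=h^2\mp2px\,h_2-yx^2 .
\end{equation}
Now $\av1=\av{G_i}=0$ and $\av{D_i}=T$, and the points belonging to the two
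contributing triangles are $\slashed h=-\kappa(e_0\pm pc\,e_1)$. The nonzero
moments are
\begin{equation}
\av{h_0}=\frac T2,\quad \av{h_0^2}=-\frac{(\kappa+yx^2)T}2,\quad
\av{h_1^2}=-\frac{\kappa T}2,\quad \av{h_3^2}=-\frac{yx^2T}2 .
\end{equation}
For a product $U$ of $0,\dots,4$ distinct $e_\alpha$ we have
$\gamma^\mu U\gamma_\mu=\sigma(U)U$, with $\sigma=4,-2,0,2,-4$. If $U$, $V$ and
$X$ are such products, anticommuting $\gamma^\nu$ and then $\gamma^\mu$ to the
right gives
\begin{equation}
\Xi(U,V)X\equiv\gamma^\nu U\gamma^\mu X\gamma_\nu V\gamma_\mu
=[2\sigma(UV)-\sigma(UX)\sigma(XV)]\,UXV .
\end{equation}
Thus $r=T(X',{\cal N}X)+(X',{\cal Q}X)$, where
\begin{align}
8{\cal N}&=\Xi(e_0,\,m-e_0+pc\,e_1)-\Xi(m+e_0+pc\,e_1,\,e_0),\nonumber\\
4{\cal Q}&=-\textstyle\sum_\alpha\av{h_\alpha^2}\,\Xi(e_\alpha,e_\alpha).
\end{align}
The map ${\cal Q}$ vanishes except on products of two $e_\alpha$. Its
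eigenvalues on $e_{01}$, $e_{02}$, $e_{03}$ are $-yx^2T$, $-(\kappa+yx^2)T$,
$-\kappa T$, and those on $e_{0j}\gamma_5$ are opposite. For spatial $i\ne j$,
${\cal N}$ acts as
\begin{align}
1&\to-1-pc\,e_{01},& \gamma_5&\to(1+me_0+pc\,e_{01})\gamma_5,\nonumber\\
e_j&\to2e_j-me_{0j},& e_0\gamma_5&\to(m-2e_0)\gamma_5,\nonumber\\
e_{0j}&\to e_{0j}-me_j+pc\,\delta_{j1},& e_{0j}\gamma_5&\to-(e_{0j}+pc\,\delta_{j1})\gamma_5,\nonumber\\
e_{0ij}&\to-2e_{0ij}.
\end{align}
The crossed box is therefore
\begin{align}\label{cross}
r_{LL}&=-T\,[z(1-yx^2)+y(1+2c^2)+\kappa x^2],\nonumber\\
r_{\parallel L}&=mxc\,T\,[2+3y-2yx^2-\kappa],\nonumber\\
r_{\parallel\parallel}&=-T\,[(1+y)z+2y-m^2(yx^2z+\kappa c^2)],\nonumber\\
r_{\perp\perp}&=-T\,[1+y+2yz-m^2\kappa],\nonumber\\
r_{00}&=-T\,[1+2yc^2+yz(1-yx^2)+y\kappa x^2].
\end{align}

It remains to project onto partial waves. The two $1^{--}$ wave functions are
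$n^iX_L$ and $\sum_tt^iX_t/\sqrt2$. Those for ${}^3P_1$, ${}^3P_0$, ${}^1P_1$
and ${}^1S_0$ are $\sum_t({\bf n}\times{\bf t})^iX_t/\sqrt2$, $X_L$, $n^iX_0$
and $X_0$. Contracting the incoming and outgoing vectors, an amplitude $f$
enters each channel in the combination
\begin{equation}
\begin{gathered}
LL:\ zf_{LL},\qquad TL:\ -\sqrt2\,xc\,f_{\parallel L},\qquad
TT:\ \tfrac12(zf_{\parallel\parallel}+f_{\perp\perp}),\\
{}^3P_1:\ \tfrac12(f_{\parallel\parallel}+zf_{\perp\perp}),\qquad
{}^3P_0:\ f_{LL},\qquad {}^1P_1:\ zf_{00},\qquad {}^1S_0:\ f_{00},
\end{gathered}
\end{equation}
averaged with the measure $2x\,dx$. Time reversal makes the $LT$ and $TL$
entries equal. Let $\CP f$ denote $-(4p/\pi^2)\int_0^1x\,dx$ applied to this
combination. Then Eqs.~(\ref{rge}) and (\ref{amp}) become
\begin{equation}\label{AB}
\gamma=-C_F^2\,A-\tfrac12C_FC_A\,B,\qquad 2A=\CP(b+r),\qquad 2B=\CP(g-r).
\end{equation}

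All the integrals reduce to $I_j=\int_0^1x^{2j}dx/M$. These satisfy
$2jyI_j=1-(2j-1)m^2I_{j-1}$, so that
\begin{equation}
I_0=\frac1{2\beta}\ln\frac{1+\beta}{1-\beta},\qquad
I_1=\frac{1-(1-y)I_0}{2y},\qquad I_2=\frac{1-3(1-y)I_1}{4y}.
\end{equation}
Using $\lambda/M=(x/M)'$ and $(3\lambda^2-2\lambda)/M=(x\lambda/M)'$, the
integration amounts to the replacements
\begin{align}\label{rules}
x^{2j}T&\to I_j,& 3x^{2j}\lambda^2T&\to m^2+(2-2j)(1-2jI_j),\nonumber\\
x^{2j}\lambda T&\to1-2jI_j,& 4x^{2j}c^2\omega&\to(j+1)^{-1}-2I_j .
\end{align}
For the vector channel these give
\begin{align}\label{proj}
(\CP b)_{LL}&=4I_0-(7+y)I_1+12I_2-3,\nonumber\\
(\CP b)_{TL}&=\sqrt2\,m\left[6I_1-6I_2-\tfrac12\right],\nonumber\\
(\CP b)_{TT}&=(3+y)I_0-2(2+y)I_1+6I_2-\tfrac32,\nonumber\\
-(\CP r)_{LL}&=(1+3y)I_0-\tfrac12(9+11y)I_1-\tfrac83I_2+\tfrac32,\nonumber\\
-(\CP r)_{TL}&=\sqrt2\,m\left[\tfrac12(3+y)I_1+\tfrac43I_2-\tfrac12\right],\nonumber\\
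-(\CP r)_{TT}&=4yI_0+\tfrac14(y^2-26y-7)I_1-\tfrac43I_2+\tfrac1{12}(19-3y),
\end{align}
and the abelian anomalous dimension is
\begin{align}\label{Ares}
2A_{LL}&=\tfrac{44}3I_2-\tfrac12(5+3y)I_1-\tfrac32,\nonumber\\
2A_{TL}&=\sqrt{2(1-y)}\left[\tfrac12(9-y)I_1-\tfrac{22}3I_2\right],\nonumber\\
2A_{TT}&=\tfrac{22}3I_2-\tfrac14(3+y)^2I_1+\tfrac1{12}(3y-1).
\end{align}
The same replacements give the other channels, which are listed in
Table~\ref{tab}.

\begin{table}[tb]
\caption{The functions $A$ and $B$ of Eq.~(\ref{AB}) for the other Dirac
currents. The current $\sigma^{0i}$ has the same matrices as the vector
current.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
state&current&$2A$&$2B$\\\hline
${}^1S_0$&$\gamma_5,\ \gamma^0\gamma_5$&$2+\frac32y-\frac12y(7+y)I_1$
&$(1+3y)I_0-\frac12y(5-y)I_1+1-\frac12y$\\
${}^3P_0$&$1$&$\frac52+y-\frac12(7+y)I_1$
&$(1+3y)I_0-\frac12(5-y)I_1+\frac12$\\
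${}^3P_1$&$\gamma^i\gamma_5$&$\frac14[13-5y+(y^2+12y-29)I_1]$
&$4yI_0+\frac14[15+y-(y^2+10y+37)I_1]$\\
${}^1P_1$&$\sigma^{ij}$&$\frac{11}3-\frac32y+\frac12(y^2+9y-18)I_1$
&$(1+3y)I_0-\frac12(y^2+5y+22)I_1+\frac{10}3+\frac12y$
\end{tabular}
\end{ruledtabular}
\end{table}

In the basis $S=(L+\sqrt2\,T)/\sqrt3$, $D=(\sqrt2\,L-T)/\sqrt3$, the expansion
of Eq.~(\ref{Ares}) is
\begin{equation}\label{Aexp}
A_{SS}=\frac13-\frac y6-\frac{y^2}{40}+\dots,\quad
A_{SD}=-\frac{\sqrt2\,y}{40}+\dots,\quad
A_{DD}=\frac{17}{60}-\frac{11y}{210}+\dots\ .
\end{equation}
The first term of $A_{SS}$ is the known result \cite{twoloop,lmr}. The
vanishing of $A_{SD}$ at $y=0$ was not imposed. It is required by locality,
because a $D$-wave counterterm must contain two derivatives.

The $O(y)$ terms can be tested against positronium. This comparison uses an
additional physical assumption and is not part of the derivation. A phase
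$-\frac\pi2\alpha^2\gamma$ is what a shift $\alpha^2\gamma$ of the orbital
angular momentum would produce. We therefore take the levels to lie at
$s=2m^2[1+(1+\alpha^2/\nu^2)^{-1/2}]$ \cite{biz}, with the principal quantum
number $N$ shifted to $\nu=N-\alpha^2A(y)$ and $y\simeq-\alpha^2/4N^2$. If
$A=A_0+A_1y+\dots$, the coefficient of $m\alpha^6/N^5$ is then
$\frac{11}{16}A_0+\frac18A_1$.

For ${}^1P_1$, ${}^3P_0$ and ${}^3P_1$, Table~\ref{tab} gives
$(A_0,A_1)=(\frac13,-\frac3{10})$, $(\frac23,\frac3{10})$ and
$(\frac5{12},-\frac{11}{30})$. The resulting coefficients are
$\frac{23}{120}$, $\frac{119}{240}$ and $\frac{77}{320}$, exactly those of
Ref.~\cite{kmy}. For ${}^1S_0$ we have $(1,\frac16)$, which with
Eq.~(\ref{Aexp}) gives $-\frac12$ for the $S$-wave hyperfine splitting. This is
the coefficient of the explicit $1/N^5$ term in Eq.~(9) of Ref.~\cite{cmy}.

\section{NRQCD}\label{qcd}

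The only further graph with a real odd part is the three-gluon correction to
the quark-gluon vertex. Let the quark have external momenta $p_1$, $p_1'$ and
internal momentum $\ell$. Put $\bar p=(p_1+p_1')/2$, $q=p_1'-p_1$ and
$h=\ell-\bar p$. In Feynman gauge the correction to $\gamma^\mu$ is
$-\as C_A/8\pi$ times the triangle integral of
\begin{equation}
\gamma^\nu(\slashed\ell+m)\gamma^\rho\left[2g_{\nu\rho}h^\mu
+g^\mu_\nu(\tfrac32q-h)_\rho-g^\mu_\rho(\tfrac32q+h)_\nu\right].
\end{equation}
Terms which cancel a denominator may be dropped. Between on-shell spinors the
numerator then becomes
\begin{equation}
2\left[\gamma^\mu(\slashed\ell+m)\slashed q-\slashed q(\slashed\ell+m)\gamma^\mu\right]
+(8m-4\slashed\ell)h^\mu .
\end{equation}
In it we may set $\ell=\lambda\bar p+\ell_\perp$, with
$\ell_\perp^2=\kappa m^2$, and average over the two directions orthogonal to
$\bar p$ and $q$. By the Gordon identity the first term gives
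$8\kappa m\bar p^\mu$, and the second gives
$(6\lambda-8)\kappa m\bar p^\mu-2\kappa m^2\gamma^\mu$. The odd part of the
vertex is thus
\begin{equation}
\frac{\as C_A}{4\pi}\,\kappa T\left(m^2\gamma^\mu-3\lambda m\,\bar p^\mu\right).
\end{equation}
Adding the same correction on the antiquark line and using
$\kappa/Q^2=\lambda/4m^2$, we obtain
\begin{equation}
g=\frac{\lambda T}2(X',Y)-\frac{3\lambda^2T}{8m}\big(X',[e_0,X]-pc\{e_1,X\}\big).
\end{equation}
Its components are
\begin{align}
g_{LL}&=\tfrac12\lambda T\,[3\lambda(z+yc^2)-m^2z-2y],&
g_{\parallel L}&=\lambda T\,xc\,(m-3\lambda/m),\nonumber\\
g_{\parallel\parallel}&=\tfrac12\lambda T\,[3\lambda(z+yc^2)-z-y],&
g_{00}&=\tfrac12\lambda T\,[3\lambda(1+yc^2)-1-y],\nonumber\\
g_{\perp\perp}&=\tfrac12\lambda T\,[3\lambda(1+yc^2)-1-yz].
\end{align}
By Eq.~(\ref{rules}), the $LL$, $TL$ and $TT$ entries of $\CP g$ are
$24I_2-4I_1-3$, $\sqrt2\,m(8I_1-12I_2)$ and $12I_2-(5-y)I_1$. Together with
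Eq.~(\ref{proj}) they give
\begin{align}\label{Bres}
2B_{LL}&=(1+3y)I_0-\tfrac12(17+11y)I_1+\tfrac{64}3I_2-\tfrac32,\nonumber\\
2B_{TL}&=\sqrt{2(1-y)}\left[\tfrac12(19+y)I_1-\tfrac{32}3I_2-\tfrac12\right],\nonumber\\
2B_{TT}&=4yI_0+\tfrac14(y^2-22y-27)I_1+\tfrac{32}3I_2+\tfrac1{12}(19-3y).
\end{align}
This completes the two-loop anomalous dimension.

Near threshold,
\begin{gather}
B_{SS}=1+y+\tfrac{17}{45}y^2+\dots,\qquad B_{SD}=O(y^2),\qquad
B_{DD}=\tfrac15+\tfrac{23}{35}y+\dots,\\
\Gamma_e=\tfrac43\,y\,aC_F\left\{1+a\left[\left(\tfrac{47}{18}+\tfrac{\pi^2}3\right)C_A
-\tfrac59T_Fn_l\right]\right\}+O(y^2).\label{Gexp}
\end{gather}
The $S$ and $D$ components of $C$ are $\sqrt3\,(c_1-d_vv^2/6+\dots)$ and
$-c_2v^2/\sqrt6+\dots$. At $O(v^2)$, Eq.~(\ref{rge}) therefore reads
\begin{align}\label{rgev2}
\mu\frac{dc_1}{d\mu}&=-\as^2C_F\left(\frac{C_F}3+\frac{C_A}2\right)c_1,\nonumber\\
\mu\frac{dc_2}{d\mu}&=-\as^2C_F\left(\frac{17C_F}{60}+\frac{C_A}{10}\right)c_2
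-\frac3{20}\as^2C_F^2\,c_1,\nonumber\\
\mu\frac{dd_v}{d\mu}&=-\as^2C_F\left(\frac{C_F}3+\frac{C_A}2\right)d_v-8aC_F\,c_1\nonumber\\
&\quad-a^2C_F\left[\pi^2C_F+\left(\frac{188}9-\frac{\pi^2}3\right)C_A-\frac{40}9T_Fn_l\right]c_1 .
\end{align}

The nonabelian terms pass four independent checks. First, by Eq.~(\ref{W}) the
form factors contain $\as^2\gamma H_0\ln k$. At order $\beta^0$ the $C_FC_A$
terms of $F_1$ and $F_2$ must then contain $-\frac{36}5\zeta(2)\ln\beta$ and
$-\frac{24}5\zeta(2)\ln\beta$, in units of $(\as/2\pi)^2$. Both agree with
Ref.~\cite{bern}.

Second, restoring $E$, the $C_FC_A$ part of $-{\cal M}_{00}/4E^2$ is
\begin{equation}
-\frac{\pi^2\as^2C_FC_A}{mQ}\left[1+\frac{2p^2}{m^2}-\frac{9Q^2}{8m^2}+\dots\right].
\end{equation}
This agrees, through $O(1/m^3)$, with the spin-independent terms of the one-loop
Hamiltonian of Ref.~\cite{mst}.

Third, the $O(y)$ term of $\Gamma_e$ should describe dipole radiation from a
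colour singlet. The last term of Eq.~(\ref{cuspeven}) changes the $-\pi^2/6$ of
the spacelike cusp into the $+\pi^2/3$ of Eq.~(\ref{Gexp}), and the braces
there are precisely the known correction to the ultrasoft running of the
singlet potential \cite{pineda}.

Finally, as $\beta\to1$ the same term cancels the logarithmic growth of
$-\frac12\as^2C_FC_AB$ in every channel, leaving the lightlike cusp
coefficient. In this limit the pairs $(TT,{}^3P_1)$, $(LL,{}^1P_1)$ and
$({}^3P_0,{}^1S_0)$ also have equal values of $A$ and of $B$, as chiral
symmetry would suggest.

We turn to the graphs with a quark loop. They do not contribute to
$\delta_2^e$ or to $\Lambda_1^2$, so their hard part is simply their even part.
We start from Grozin's result for a chain of light quark loops
\cite{grozin}.\footnote{At leading order in $v$ such chains were studied in
Ref.~\cite{bc}.} At $\mu=m$, with $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$ and
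$\bar b=\beta_0a/4$, it is
\begin{gather}
F_i=\delta_{i1}+\frac1{\beta_0}\sum_{j\ge1}\frac{f_i(\ep,j\ep)}j
\left[\frac{D(\ep)\,\bar b}{\ep+\bar b}\right]^j,\qquad
f_i=C_F\frac{e^{\gamma_E\ep}\,\Gamma(1-2u)\Gamma(1+u)}{D(\ep)\,\Gamma(3-u-\ep)}N_i(\ep,u),\nonumber\\
D(\ep)=\frac{e^{\gamma_E\ep}(1-\ep)\Gamma(1+\ep)\Gamma^2(1-\ep)}
{(1-2\ep)(1-\frac23\ep)\Gamma(1-2\ep)} .
\end{gather}
Let $w=-1-2v^2$ and $\Phi(u)={}_2F_1(1,1+u;\frac32;1+v^2)$. The values of $N_i$
which we need are
\begin{align}
N_1(0,u)&=2(2w+u-3u^2)\Phi(u)-2(2+u-3u^2),& N_2(0,u)&=4u(1+u)\Phi(u),\nonumber\\
N_1(\ep,0)&=2(1-\ep)(2-\ep)\,[w\Phi(0)-1],& N_2(\ep,0)&=0 .
\end{align}
The connection formula at unit argument splits $\Phi$ into an odd series
proportional to $k^{-1-2u}$ and the even part
\begin{equation}
\Phi_e(u)=-\frac{{}_2F_1(1,1+u;\frac32+u;-v^2)}{1+2u}=\phi_0+\phi_1u+\phi_2u^2+\dots\ .
\end{equation}

Write $f_iD^{u/\ep}=\sum f_{jl}\,\ep^ju^l$. After minimal subtraction the
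coefficient of $\bar b^2/\beta_0$ is $f_{02}-\frac12f_{20}$. To evaluate it we
use
\begin{align}
\frac{e^{5u/3}\Gamma(1-2u)\Gamma(1+u)}{\Gamma(3-u)}&=
\tfrac12\left[1+\tfrac{19}6u+\left(\tfrac{203}{36}+\tfrac{\pi^2}3\right)u^2+\dots\right],\nonumber\\
f_1(\ep,0)&=2C_F[w\Phi(0)-1]\left(1-\tfrac53\ep-\tfrac13\ep^2+\dots\right).
\end{align}
The light quark terms in the hard form factors at $\mu=m$ are then
$-\frac1{12}a^2C_FT_Fn_l\,l_i$, where
\begin{align}\label{light}
l_1&=\left(\tfrac{209}{18}+\tfrac{2\pi^2}3\right)(w\phi_0-1)
+\tfrac{19}6(2w\phi_1+\phi_0-1)+2w\phi_2+\phi_1-3\phi_0+3,\nonumber\\
l_2&=\tfrac{25}3\phi_0+2\phi_1 .
\end{align}
These hold to all orders in $v$, and $C_{T,L}$ follow from Eq.~(\ref{FLT}).
Through $O(v^2)$ we have $\phi_0=-1+\frac23v^2$, $\phi_1=2-\frac{10}9v^2$ and
$\phi_2=-4+\frac{56}{27}v^2$, so that
\begin{equation}
l_1+l_2=-\tfrac{22}3+\left(\tfrac{307}{27}+\tfrac{8\pi^2}9\right)v^2+\dots,\qquad
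l_2=-\tfrac{13}3+\dots\ .
\end{equation}

A heavy quark loop is subtracted at zero momentum, since we use the
$n_l$-flavour coupling. It multiplies the gluon propagator by
\begin{multline}
2aT_F\int_0^1d\tau\,\tau(1-\tau)\ln\left[1-\tau(1-\tau)\frac{\ell^2}{m^2}\right]\\
=2aT_F\int\frac{du}{2\pi i}\,\frac{\pi\,\Gamma^2(2-u)}{u\sin\pi u\;\Gamma(4-2u)}
\left(\frac{m^2}{-\ell^2}\right)^u,
\end{multline}
with $-1<{\rm Re}\,u<0$. The one-loop form factor with the extra factor
$(-m^2/\ell^2)^u$ is $af_i(0,u)/4u$. The heavy quark term is therefore
\begin{equation}
a^2C_FT_F\int\frac{du}{2\pi i}\,\frac{\pi^2R_i(u)}{\sin^2\pi u},\qquad
R_i(u)=\frac{N_i(0,u)}{4u(2-u)(3-2u)(1-2u)} .
\end{equation}
Just below threshold $\Phi$ is entire in $u$, and the contour may be closed on
the double poles at negative integers. Taking the even part of each residue,
the hard term is $a^2C_FT_F\,\eta_i$, where
\begin{equation}\label{heavy}
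\eta_i=\sum_{j\ge1}R_i'(-j)\Big|_{\Phi\to\Phi_e}.
\end{equation}
At each order in $v^2$, $R_i$ is a rational function. In particular,
\begin{align}
R_1+R_2&=-\frac{(1-u)(4+3u)}{(2-u)(3-2u)(1-4u^2)}
+\frac{(4+5u+2u^2-u^3)\,v^2}{u(2-u)(1-4u^2)(9-4u^2)}+\dots,\nonumber\\
R_2&=-\frac{1+u}{(2-u)(3-2u)(1-4u^2)}+\dots\ .
\end{align}
A partial fraction $1/(u-u_0)$ contributes $-\sum_{j\ge1}(j+u_0)^{-2}$, which
gives
\begin{equation}
\eta_1+\eta_2=\frac{22}9-\frac{2\pi^2}9+\left(\frac{7\pi^2}{135}-\frac{157}{324}\right)v^2+\dots,
\qquad \eta_2=\frac{\pi^2}{15}-\frac{23}{36}+\dots\ .
\end{equation}
At $v=0$ we recover the known terms
$a^2C_FT_F(\frac{11}{18}n_l+\frac{22}9-\frac{2\pi^2}9)$ of $c_1$
\cite{twoloop}.

By Eqs.~(\ref{cdef}) and (\ref{FLT}), $c_1-c_2$ is twice the hard part of $F_2$
at threshold. We now integrate Eq.~(\ref{rgev2}), with the one-loop values of
Ref.~\cite{ls}, including $c_1=1-2aC_F$, as initial conditions. With
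$a=\as(m)/\pi$ and $L_\mu=\ln(\mu/m)$, the matching conditions at
$O(\as^2v^2)$ are
\begin{align}\label{final}
c_2={}&1-aC_F+a^2C_F\bigg\{-\pi^2\left(\frac{13}{30}C_F+\frac1{10}C_A\right)L_\mu
-\frac19T_Fn_l+\left(\frac{67}{18}-\frac{16\pi^2}{45}\right)T_F+\rho_2\bigg\},\nonumber\\
c_3={}&-aC_F\left(\frac1{18}+\frac43L_\mu\right)\nonumber\\
&+a^2C_F\bigg\{\frac{\beta_0}3L_\mu^2
+\left[\left(\frac83-\frac{3\pi^2}{20}\right)C_F-\left(\frac{94}{27}+\frac{\pi^2}{90}\right)C_A
+\frac{20}{27}T_Fn_l\right]L_\mu\nonumber\\
&\qquad\qquad+\left(\frac{307}{324}+\frac{2\pi^2}{27}\right)T_Fn_l
+\left(\frac{157}{324}-\frac{7\pi^2}{135}\right)T_F+\rho_3\bigg\}.
\end{align}
Here $\rho_2$ and $\rho_3$ are $\mu$-independent linear combinations of $C_F$
and $C_A$, which we have not determined.

\section{Conclusions}\label{conc}

Sorting the threshold expansion by parity in the velocity separates the
two-loop anomalous dimension of a heavy quark current into two pieces. One is
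the even part of the timelike cusp anomalous dimension. The other is $-2/\pi$
times the even part of the second-order phase shift, and is fixed by two scalar
triangle integrals in four dimensions. No NRQCD graph with relativistic
insertions has to be evaluated.

We have used this to find the two-loop running of the coefficients of all
two-quark operators in the vector current, and in the non-singlet scalar,
pseudoscalar, axial and tensor currents. For the vector current we have also
found all two-loop terms with a quark loop. These results extend the one-loop
matching of Refs.~\cite{ls,bcly} by one order in $\as$, and the two-loop
anomalous dimensions of Refs.~\cite{twoloop,lmr,kops} to all orders in $v$.

The two-loop matching still lacks the purely gluonic constants, such as
$\rho_2$ and $\rho_3$. By Eqs.~(\ref{finite}) and (\ref{W}), they are fixed by
the known form factors \cite{bern,abl} together with the $O(\ep)$ term of
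$\delta_2^e$. What remains is therefore a one-loop calculation in $d$
dimensions.

\begin{thebibliography}{99}

\bibitem{nrqcd} W. E. Caswell and G. P. Lepage, Phys. Lett. {\bf B167}, 437
(1986); G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. {\bf D51}, 1125
(1995).

\bibitem{ls} M. Luke and M. J. Savage, Phys. Rev. {\bf D57}, 413 (1998),
hep-ph/9707313.

\bibitem{bks} M. Beneke, Y. Kiyo and K. Schuller, arXiv:1312.4791.

\bibitem{twoloop} A. Czarnecki and K. Melnikov, Phys. Rev. Lett. {\bf 80}, 2531
(1998); M. Beneke, A. Signer and V. A. Smirnov, Phys. Rev. Lett. {\bf 80}, 2535
(1998).

\bibitem{threeloop} P. Marquard, J. H. Piclum, D. Seidel and M. Steinhauser,
Phys. Rev. {\bf D89}, 034027 (2014); M. Egner, M. Fael, F. Lange,
K. Sch\"onwald and M. Steinhauser, Phys. Rev. {\bf D105}, 114007 (2022).

\bibitem{lmr} M. Luke, A. V. Manohar and I. Z. Rothstein, Phys. Rev.
{\bf D61}, 074025 (2000).

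\bibitem{hr} A. H. Hoang and P. Ruiz-Femen\'{\i}a, Phys. Rev. {\bf D74}, 114016
(2006), hep-ph/0609151.

\bibitem{kops} B. A. Kniehl, A. Onishchenko, J. H. Piclum and M. Steinhauser,
Phys. Lett. {\bf B638}, 209 (2006), hep-ph/0604072.

\bibitem{pan} J. Pan, arXiv:2608.21771, and references therein.

\bibitem{bcly} G. T. Bodwin, H. S. Chung, J. Lee and C. Yu, Phys. Rev.
{\bf D79}, 014007 (2009), arXiv:0807.2634.

\bibitem{mst} G. Mishima, Y. Sumino and H. Takaura, arXiv:2407.00723, and its
supplemental material.

\bibitem{empp} J. M. Escario, A. Maier, C. Peset and A. Pineda,
arXiv:2603.08846.

\bibitem{bern} W. Bernreuther et al., Nucl. Phys. {\bf B706}, 245 (2005),
hep-ph/0406046.

\bibitem{abl} J. Ablinger et al., Phys. Rev. {\bf D97}, 094022 (2018),
arXiv:1712.09889.

\bibitem{bs} M. Beneke and V. A. Smirnov, Nucl. Phys. {\bf B522}, 321 (1998).

\bibitem{cusp} G. P. Korchemsky and A. V. Radyushkin, Nucl. Phys. {\bf B283},
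342 (1987); N. Kidonakis, Phys. Rev. Lett. {\bf 102}, 232003 (2009).

\bibitem{bn} T. Becher and M. Neubert, Phys. Rev. {\bf D79}, 125004 (2009).

\bibitem{chw} S. Caron-Huot and M. Wilhelm, JHEP {\bf 12}, 010 (2016).

\bibitem{ez} W. Beenakker and A. Denner, Nucl. Phys. {\bf B338}, 349 (1990);
R. K. Ellis and G. Zanderighi, JHEP {\bf 02}, 002 (2008).

\bibitem{biz} E. Br\'ezin, C. Itzykson and J. Zinn-Justin, Phys. Rev. {\bf D1},
2349 (1970); I. T. Todorov, Phys. Rev. {\bf D3}, 2351 (1971).

\bibitem{kmy} I. B. Khriplovich, A. I. Milstein and A. S. Yelkhovsky, Phys.
Rev. Lett. {\bf 71}, 4323 (1993). The levels are collected in Appendix B of
arXiv:2401.05922.

\bibitem{cmy} A. Czarnecki, K. Melnikov and A. Yelkhovsky, Phys. Rev.
{\bf A59}, 4316 (1999), hep-ph/9901394.

\bibitem{pineda} A. Pineda, Phys. Rev. {\bf D84}, 014012 (2011).

\bibitem{grozin} A. G. Grozin, arXiv:1704.07968, Eqs.~(24), (27), (29), (30),
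(51) and (52).

\bibitem{bc} E. Braaten and Y.-Q. Chen, Phys. Rev. {\bf D57}, 4236 (1998).

\end{thebibliography}
\end{document}
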